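\documentclass[aps,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Sustaining a supercooled mixed phase from arbitrary initial
states by resonant bursts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ray, Sanyal and Srivastava observed, in simulations in 2+1 dimensions,
that an oscillating temperature can keep a first order transition from
completing although it never reaches $T_c$. We prove such an effect for
their field equation in up to three space dimensions, with the sinusoid
replaced by a periodic train of resonant bursts. The transition then
fails to complete for every initial state and in every volume. For their
free energy, temperature range and dissipation, the time averaged volume
of the supercooled phase is at least $0.45$ times that of the stable
phase, up to an arbitrarily small error. If bubbles keep nucleating, the
two phases almost surely coexist in every late cycle. If the bursts are
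staggered in space, no further nucleation is needed: in two dimensions a
single large bubble leads to a state that stays at least $14\%$
supercooled and $66\%$ stable forever. The required amplitude is
proportional to the dissipation coefficient, and this scaling is optimal.
\end{abstract}

\keywords{Resonance, supercooling, first order transitions, damped wave
equation}
\maketitle

\section{Introduction}

In ref.~\cite{rss}, Ray, Sanyal and Srivastava studied a first order
transition during which the temperature oscillates below the critical
value $T_c$, following a study of resonant defect production
\cite{drss}. In their simulations the order parameter was repeatedly
thrown back over the barrier, and they concluded that a mixed phase
survives for as long as the drive is on. The evidence came from runs of
finite length, on one two dimensional lattice, started from three
bubbles. Such runs cannot distinguish a permanent state from a long
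transient, and they say little about other initial states, larger
volumes, or three dimensions. Here we obtain statements that hold for
infinite time, by using the freedom to shape the periodic drive.

Consider a drive in which short bursts alternate with long rests at
constant temperature. A burst is tuned to carry the uniform stable phase
over the barrier and leave it in the supercooled phase. We have no
control over what it does to bubble walls or radiation, and it may leave
debris that starts new growth. The argument gets around this in two
steps. First, during a rest, a large stable domain expands at a speed of
at least $c>0$, whatever lies outside it. So a point that has been in
such a domain for a time $s$ is surrounded by a clean ball of radius
about $cs$. Second, the burst melts this ball, and no signal from outside
can reach its center before a time of about $cs$. Time spent in the
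stable phase is thus repaid, in a fixed proportion, by time spent in the
supercooled phase.

This gives three results. Theorem 1 shows that the transition never
completes, for any initial state and volume. Theorem 2 gives lower bounds
on the volume fractions of both phases when nucleation continues.
Theorem 3 gives such bounds at all late times without nucleation, for a
drive that also varies in space, a possibility raised in
ref.~\cite{rss}. All three hold at the values of $\epsilon$, $T_0$, $T_a$
and $\eta$ used for the dissipative run of ref.~\cite{rss}. They also
hold with an amplitude eight times smaller.

Several related effects have been discussed in the literature. A rapid
drive changes the effective free energy \cite{dutta}, and driving can
make competing orders coexist \cite{dsb}. A heating pulse can trap a
system in a metastable phase or displace an interface \cite{sm}, while
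large oscillations about the false vacuum can speed up its decay
\cite{grt}. To our knowledge, none of this work yields a bound valid for
all initial states. At constant temperature and in one dimension, Gallay
and Joly \cite{gj} and Risler \cite{risler} proved convergence to
travelling fronts for solutions that are near minima of the free energy
at both ends of space. We start from their weighted energy functionals
and add a multiplier of Morawetz type \cite{mor}. The resulting growth
estimate holds in two and three dimensions and needs no information about
the field outside the domain. Our burst follows a time reversed
relaxation path, an idea known from fluctuation theory \cite{om} and from
the control of wave equations \cite{jl}.

Section II specifies the model and the drive. Section III contains the
results and their proofs. Section IV discusses their scope.

\section{Description of the system}

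We take the free energy and the field equation of ref.~\cite{rss}, in
$d\le3$ space dimensions and with $\epsilon,\eta>0$:
\begin{gather}
V=\tfrac14\phi^2(\phi-1)^2-\tfrac{\epsilon}{2}\phi^3+\tfrac14T\phi^2
 =\tfrac14\phi^2\left[(\phi-1-\epsilon)^2-(T_c-T)\right],\label{V}\\
\phi_{tt}+\eta\phi_t-\nabla^2\phi+V'(\phi)=0.\label{eom}
\end{gather}
Here $T_c=(1+\epsilon)^2-1$. For $-1<T<T_c$ we have
$V'=\phi(\phi-\phi_b)(\phi-\phi_s)$, where
\begin{equation}
\phi_{s,b}(T)=\tfrac14\left[3(1+\epsilon)\pm
\sqrt{9(1+\epsilon)^2-8(1+T)}\right].
\end{equation}
The supercooled phase is $\phi=0$, the barrier is at $\phi_b$, and the
stable phase is $\phi_s$.

The drive of ref.~\cite{rss} is $T_0+T_a\sin\omega t$. We keep its range,
$|T-T_0|<T_a$, with $T_0-T_a>-1$ and $T_0+T_a<T_c$. Our drive consists of
a \emph{rest} of duration $\tau$, at a constant temperature $T_r$ in this
range, followed by a \emph{burst} of duration $t_b$, repeated
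periodically. It is uniform in space except in Theorem 3.

We make two assumptions throughout. The first is that the amplitude can
overcome dissipation:
\begin{equation}
T_a>\sqrt2\,\eta\,[1+\epsilon-\phi_b(T_0)].\label{amp}
\end{equation}
The second concerns $T_r$. When no argument is shown, $\phi_s$ and
$\phi_b$ refer to $T_r$. With $u=\phi-\phi_s$, the free energy during a
rest, measured from its minimum, is
\begin{equation}
W(u)=\tfrac12m^2u^2+\tfrac13au^3+\tfrac14u^4,\qquad
m^2=\phi_s(\phi_s-\phi_b),\quad a=2\phi_s-\phi_b .
\end{equation}
Note that $a^2=4m^2+\phi_b^2$. We assume there are numbers $0<c<\beta<1$
such that, with
\begin{equation}
\rho=\frac{\beta(\beta-c)}{1+c\beta},\qquad
\sigma=\frac{1-\beta^2}{1+c\beta},\qquad
\zeta=\eta^2\Big(1+\frac1{2\sigma}\Big),
\end{equation}
we have
\begin{equation}
a^2\big(1+\tfrac23\rho\big)^2<(4+2\rho)\big[(1+\rho)m^2-\zeta\big],
\qquad \zeta<2m^2-\tfrac49a^2 .\label{cond}
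\end{equation}
Taking $c$ near $0$ and $\beta$ near $1$ shows that this holds for small
$\eta$ whenever $\phi_b^2<8m^2/25$. For $\epsilon=0.1$, where $T_c=0.21$,
this covers every $T_r\le0.14$.

Two examples will be used, both with $\epsilon=0.1$, $T_0=0.1$,
$\eta=0.01$ and $\beta=0.98$. The right side of (\ref{amp}) is then
$0.0090$.
\begin{itemize}
\item[(a)] Take $T_a=0.08$, as in ref.~\cite{rss}, and $T_r=0.0209375$,
so that $\phi_s=1.2375$ and $\phi_b=0.4125$. For $c=0.45$, the conditions
(\ref{cond}) read $6.544<6.548$ and $0.002<0.151$.
\item[(b)] Take $T_a=0.01$ and $T_r=0.1$. For $c=0.15$, they read
$7.907<7.934$ and $0.002<0.095$.
\end{itemize}

As in ref.~\cite{rss}, we describe the state by the distribution of
$\phi$. For a bin of half width $\Delta<\phi_s/2$, let $f_0(t)$ and
$f_s(t)$ be the fractions of space where $|\phi|<\Delta$ and
$|\phi-\phi_s|<\Delta$, respectively. In infinite space these mean lower
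limits over expanding balls. Solutions on a torus are regarded as
periodic solutions in infinite space.

Nucleation, when present, is modelled by inserting bubbles by hand, again
following ref.~\cite{rss}. Given a set $S$ of centers, we multiply
$(u,u_t)$ by $1-\chi$, where
$\chi(x)=\min\{1,(R+2-{\rm dist}(x,S))_+\}$. The radius $R$ is a large
constant, fixed below. This operation multiplies
\begin{equation}
h=u_t^2+|\nabla u|^2+u^2+u^4
\end{equation}
by at most $3$ at every point.

Let $B(x,r)$ denote a ball, $v_d$ the volume of the unit ball, and
\[
\|v\|_x^2=\int_{B(x,1)}\big(v_t^2+|\nabla v|^2+v^2\big).
\]
An \emph{initial state} is any pair $(\phi,\phi_t)$ with
$\sup_x\|\phi\|_x<\infty$. We use the standard theory of the cubic wave
equation for $d\le3$ \cite{wave}. Solutions are global and unique, they
obey the usual energy and momentum identities, and signals travel at
speed at most $1$. On bounded time intervals and bounded sets of data,
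solutions depend on the data in a Lipschitz manner. Cutting off the data
outside a ball gives the following local form.

\emph{Cone estimate.} Let $p(t)$ be a uniform solution on a time interval
of length $t_b$, and let $\phi$ feel the same temperature in
$B(x,t_b+3)$. If $\|\phi-p\|_y\le\theta\le1$ initially for all
$y\in B(x,t_b+2)$, then $\|\phi-p\|_x\le C\theta$ throughout the
interval.

The letters $C$ and $k$ denote positive constants that may change from
line to line. They never depend on $\tau$ or on the volume.

\section{Results}

We begin with the evolution during a rest. Write Eq.~(\ref{eom}) as
$u_{tt}+\eta u_t-\nabla^2u+W'=q$, where $q=-(T-T_r)\phi/2$ vanishes
during rests. About a center $x$, define
\[
r(y)=\sqrt{\ell_0^2+|y-x|^2},\quad n=\nabla r,\quad w=e^{-\kappa r},\quad
u_n=n\cdot\nabla u,\quad E_x=\int wh .
\]
Then $|n|<1$, and the Hessian of $r$ lies between $0$ and $1/\ell_0$. Let
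\begin{equation}
G=\int w\Big[\tfrac12u_t^2+\tfrac12|\nabla u|^2+W
+\tfrac{\eta}{2}uu_t+\tfrac{\eta^2}{4}u^2\Big].
\end{equation}
Multiplying the equation by $w(u_t+\eta u/2)$ and integrating gives
\begin{equation}
\dot G=\int w\Big[-\tfrac{\eta}{2}\big(u_t^2+|\nabla u|^2+uW'\big)
+(\kappa u_n+q)\big(u_t+\tfrac{\eta}{2}u\big)\Big].\label{G}
\end{equation}
The second condition in (\ref{cond}) says that
\begin{equation}
W-\tfrac14\zeta u^2\ge k(u^2+u^4).\label{Wpos}
\end{equation}
In particular, $kE_x\le G\le CE_x$.

\medskip\noindent{\bf Lemma 1.} \emph{(i) There is a constant $M$ such
that every solution eventually obeys $\sup_x\|u\|_x\le M$. This holds for
any temperature $T(x,t)$ in the allowed range. It also holds with
nucleation, for any $R$, if the rounds of nucleation are far enough apart
in time. (ii) At $T=T_r$, if $\sup_x\|\phi\|_x=\theta$ is small
initially, then $\sup_x\|\phi\|_x\le C\theta e^{-kt}$.}

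\emph{Proof.} Take $\ell_0=1$ and $\kappa$ small. Since
$uW'\ge k(u^2+u^4)-C$ and $|q|\le C(1+|u|)$, Eq.~(\ref{G}) gives
$\dot G\le-kG+C$ for every center. A round of nucleation multiplies $G$
by at most a fixed factor, which the decay between rounds overcomes. This
proves (i).

For (ii), apply Eq.~(\ref{G}) to the equation linearized about $\phi=0$,
whose squared mass $(1+T_r)/2$ is positive. This gives exponential decay
of $\sup_x\|\phi\|_x$ for the linear flow. By Sobolev's inequality, the
nonlinear terms are bounded in $L^2(B(x,1))$ by
$C(\|\phi\|_x^2+\|\phi\|_x^3)$. Duhamel's formula completes the proof.
$\square$

\medskip
We enlarge $M$ so that the bound holds from $t=0$ when the initial state
is $\phi=0$ with inserted bubbles. The next lemma is the main estimate.
It does not use the maximum principle, which fails at weak dissipation.

\medskip\noindent{\bf Lemma 2.} \emph{Let $T=T_r$ and
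$\kappa=\beta\eta/(1+c\beta)$. There are $\ell_0$, $\theta_1>0$ and $C$
such that $E_x(t_0)\le\theta_1$ implies
$E_x(t)\le CE_x(t_0)e^{-\kappa c(t-t_0)}$ for $t\ge t_0$. In particular,
for all $y$,}
\begin{equation}
\|u(t)\|_y^2\le C\exp\{-\kappa[c(t-t_0)-|y-x|]\}.\label{grow}
\end{equation}

\emph{Proof.} Multiplying the equation by $wu_n$ gives
\begin{equation}
\frac{d}{dt}\int wu_tu_n=\int w\Big[-\eta u_tu_n+\kappa u_n^2
+\kappa|n|^2\big(\tfrac12u_t^2-\tfrac12|\nabla u|^2-W\big)\Big]
+O(E_x/\ell_0).\label{mom}
\end{equation}
The last term collects the second derivatives of $r$. Set
\[
F=G+\beta\int wu_tu_n .
\]
We have $\frac12|\nabla u|^2+\beta u_tu_n\ge-\frac12\beta^2u_t^2$,
$1-\beta^2\ge\sigma$ and $\zeta/4>\eta^2/(8\sigma)$. Hence the quadratic
form
$\frac12u_t^2+\frac12|\nabla u|^2+\beta u_tu_n+\frac{\eta}{2}uu_t
+\frac{\zeta}{4}u^2$ is positive definite. With (\ref{Wpos}), this gives
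$kE_x\le F\le CE_x$.

We now collect the terms of $\dot F+\kappa cF$ from Eqs.~(\ref{G}) and
(\ref{mom}).
\begin{itemize}
\item The coefficient of $u_tu_n$ is $\kappa-\beta\eta+\kappa c\beta=0$.
\item Since $u_n^2\le|n|^2|\nabla u|^2$, the terms in $u_t^2$,
$|\nabla u|^2$ and $u_n^2$ add up to at most
\[
\tfrac12[-\eta+\kappa(c+\beta)]\big(u_t^2+|\nabla u|^2\big)
=-\tfrac12\eta\sigma\big(u_t^2+|\nabla u|^2\big).
\]
\item The potential terms are $-\frac{\eta}{2}(uW'+2\lambda W)$, where
$\lambda(y)=\kappa(\beta|n|^2-c)/\eta$. This function lies in
$(-\frac12,\rho)$ and tends to $\rho$ as $|y-x|\to\infty$.
\item The remaining terms are
$\frac{\eta}{2}[\kappa uu_n+\kappa c\,uu_t+\frac12\kappa c\eta u^2]$.
Integration by parts and $\nabla^2r\ge0$ give
$\int wuu_n\le\frac{\kappa}{2}\int wu^2$. As $\kappa<\eta$, these terms
contribute at most
$\frac{\eta}{2}[\eta|uu_t|+\eta^2u^2]\le
\frac{\eta}{2}[\frac{\sigma}{2}u_t^2+\zeta u^2]$.
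\end{itemize}
Therefore
\begin{equation}
\dot F+\kappa cF\le-\frac{\eta}{2}\int w\Big[\frac{\sigma}{2}
\big(u_t^2+|\nabla u|^2\big)+U_\lambda\Big]+\frac{CE_x}{\ell_0},
\end{equation}
where
\[
U_\lambda=u^2\Big[(1+\lambda)m^2-\zeta+a\big(1+\tfrac23\lambda\big)u
+\big(1+\tfrac12\lambda\big)u^2\Big].
\]

The first condition in (\ref{cond}) says that the last bracket has
negative discriminant at $\lambda=\rho$. So $U_\lambda\ge k(u^2+u^4)$ for
$\lambda$ near $\rho$, that is, outside some ball $B(x,R_1)$. The radius
$R_1$ depends on $\ell_0$, but $k$ does not. The second condition and
$a^2\ge4m^2$ give $\zeta<2m^2/9$. Inside the ball we therefore have
\[
U_\lambda\ge\tfrac14m^2u^2+\tfrac34u^4-2a|u|^3 .
\]
Fix $\ell_0$ large enough to absorb the term $CE_x/\ell_0$. Sobolev's
inequality on $B(x,R_1)$ bounds the cubic term by $CE_x^{3/2}$, and we
obtain
\[
\dot F+\kappa cF\le-kE_x+CE_x^{3/2}.
\]
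The right side is nonpositive while $E_x$ is small. Since $F$ and $E_x$
are comparable, $E_x$ stays small if $\theta_1$ is small enough, and $F$
decays at the rate $\kappa c$. Finally, $w\ge ke^{-\kappa|y-x|}$ on
$B(y,1)$, which gives (\ref{grow}). $\square$

\medskip
We call a point $x$ \emph{frozen} if $E_x\le\theta_1$, with the weight of
Lemma 2. Under the bound $M$, if $\|u\|_y\le\theta_2\le1$ for all
$y\in B(x,R)$, then
\begin{equation}
E_x\le C\theta_2^2+Ce^{-\kappa R/2}.\label{crit}
\end{equation}
We fix $\theta_2$ and $R$ so that the right side is below $\theta_1$.
Thus the center of a large stable domain is frozen, and so is the center
of an inserted bubble. By (\ref{grow}), a single frozen point is enough
to complete the transition on a torus held at constant temperature:
$f_s\to1$ and $f_0\to0$.

The next lemma connects frozen points with the distribution of $\phi$. It
says that a slowly moving field can be close to $\phi_s$ only inside a
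large stable domain.

\medskip\noindent{\bf Lemma 3.} \emph{There is $\Delta_0>0$ with the
following property. For each $\delta>0$ there is $j$ such that $x$ is
frozen at time $t$ whenever all of the following hold: $T=T_r$ and the
bound $M$ holds on $[t-1,t]$; $\int_{t-1}^t\int_{B(x,j)}\phi_t^2\le1/j$;
and $|u(t)|<\Delta_0$ on at least a fraction $\delta$ of $B(x,1)$.}

\emph{Proof.} Suppose that $\phi_j$ is a counterexample for each $j$,
with $x=0$ and $t=0$. By the bound $M$ and Rellich's theorem, a
subsequence converges in $C([-1,0];L^4_{\rm loc})$. The limit $\psi$ is
independent of time and solves $\nabla^2\psi=V'(\psi)$. By elliptic
regularity, $\psi$ and its derivatives are bounded in terms of $M$. Since
$V'>0$ above $\phi_s$, the maximum principle for this elliptic equation
gives $\psi\le\phi_s$.

The nonnegative function $z=\phi_s-\psi$ solves
$\nabla^2z=\psi(\psi-\phi_b)z$, and its infimum on $B(0,1)$ is at most
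$\Delta_0$. Harnack's inequality and interior gradient estimates
\cite{gt} give $\|z\|_y\le C\Delta_0$ for $|y|\le R$. The constant
depends on $M$ and $R$ but not on $\delta$. Choose $\Delta_0$ so that
$C\Delta_0\le\theta_2/2$.

The difference $v_j=\phi_j-\psi$ solves a wave equation whose source is
bounded in $L^2_{\rm loc}$. Both $v_j$ and $\partial_tv_j$ tend to zero
in $L^2_{\rm loc}$ of space-time. Multiplying the equation by $v_j$ times
a cutoff shows that $\nabla v_j$ does too. Hence there are times
$t_j\in(-1,0)$ at which $\|v_j\|_y\to0$ uniformly for $|y|\le R+3$.
Lipschitz dependence and finite signal speed carry this to $t=0$ for
$|y|\le R$. By (\ref{crit}), the origin is frozen for large $j$, a
contradiction. $\square$

\medskip
We now turn on the drive, and first construct the burst.

\medskip\noindent{\bf Lemma 4.} \emph{There is a burst, with
$|T(t)-T_0|<T_a$, that takes the uniform state $(\phi,\phi_t)=(\phi_s,0)$
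as close as we wish to $(0,0)$.}

\emph{Proof.} Let $V_0$ be the free energy at $T_0$. Any positive
function $p(t)$ is a uniform solution for the temperature
\begin{equation}
T[p]=T_0-\frac{2}{p}\big[\ddot p+\eta\dot p+V_0'(p)\big].\label{Tp}
\end{equation}
A particle with friction $\nu>0$ has an orbit in $V_0$ that leaves the
top of the barrier, $b=\phi_b(T_0)$, and relaxes to $\phi_s(T_0)$. Let
$p$ be this orbit reversed in time, so that
$\ddot p-\nu\dot p+V_0'(p)=0$. Then $p>b$ and
$\frac12\dot p^2\le V_0(b)-V_0(p)$. Using $V_0(b)>0$ and the second form
of Eq.~(\ref{V}),
\[
\frac{\dot p^2}{p^2}\le\frac{2V_0(b)}{b^2}+\frac{T_c-T_0}{2}
=\frac{(1+\epsilon-b)^2}{2}.
\]
It follows that
\begin{equation}
|T[p]-T_0|=2(\eta+\nu)\frac{|\dot p|}{p}
\le\sqrt2\,(\eta+\nu)(1+\epsilon-b).
\end{equation}
By (\ref{amp}), this is below $T_a$ for small $\nu$.

The orbit converges at both ends, together with its derivatives. So we
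can make $p$ constant for large $|t|$ while changing $T[p]$ as little as
we wish. Before this stage, let $p=\phi_s(S(t))$, where $S$ moves slowly
from $T_r$ to $T_0$. Then $T[p]$ is close to $S$. After it, move $p$
slowly from $b$ to a slightly smaller value, bring it to rest, and set
$T=T_0$. The field now lies in the well of $\phi=0$ with energy below the
barrier, and dissipation takes it to $0$. We end the burst when it is
close enough. $\square$

\medskip
The burst is resonant: $T-T_0$ is proportional to $-\dot p/p$, so it
follows the frequency of the oscillation as the amplitude grows.

Given $\Delta$ and a tolerance $\delta$, choose $\theta$ with
$\theta^2\le\delta\Delta^2v_d$. We call $x$ \emph{melted} if
$\|\phi\|_x\le\theta$. By Chebyshev's inequality, $|\phi|<\Delta$ then
holds on all but a fraction $\delta$ of $B(x,1)$. Averaging over $x$
shows that $f_0$ is at least $1-\delta$ times the fraction of melted
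points. The same relation holds between $f_s$ and the points with
$\|u\|_x\le\theta$.

Choose a burst that ends much closer to $0$ than $\theta$. There are then
constants $\theta_3\le\theta$ and $D$, independent of $\tau$, for which
two rules hold.

\emph{Growth rule.} If $x$ is frozen during a rest, then a time $s$ later
in that rest, $\|u\|_y\le\theta_3$ for $|y-x|\le cs-D$.

\emph{Melting rule.} Suppose that $\|u\|_y\le\theta_3$ for all
$y\in B(x,s+D)$ when a burst begins, and that the burst acts on this
whole ball. Then $\|\phi\|_x\le\theta e^{-ks}$ at a time $s$ after the
burst ends, provided that in between $T=T_r$ and no bubble is inserted in
the backward light cone of $B(x,1)$.

The growth rule is Eq.~(\ref{grow}). For the melting rule, the cone
estimate with the solution of Lemma 4 makes $\|\phi\|_y$ small on
$B(x,s+2)$ at the end of the burst. Cut off the field outside this ball,
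which does not affect $B(x,1)$ up to time $s$, and apply Lemma 1(ii).

\medskip\noindent{\bf Theorem 1.} \emph{Let $0<\Delta\le\Delta_0$ and
$\delta>0$. There are a burst and a time $\tau_0$ such that, for every
$\tau\ge\tau_0$, every torus and every initial state, the solution
without nucleation obeys}
\begin{equation}
\liminf_{t\to\infty}\frac1t\int_0^t\big(f_0-c\,f_s\big)\,dt'\ge-\delta .
\label{thm1}
\end{equation}
\emph{In particular, the long time average of $f_s$ is at most
$(1+\delta)/(1+c)$, and for $\delta<c$ the transition never completes.}

\emph{Proof.} Consider cycles late enough for the bound $M$ to hold. Let
$A_i(x)$ be the time from the first moment at which $x$ is frozen in the
$i$th rest to the end of that rest, with $A_i(x)=0$ if there is no such
moment. Let $\bar A_i$ be its spatial average. By the two rules, $x$ is
melted during the first $cA_i(x)-2D$ units of time of the next rest.
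Hence
\begin{equation}
\int_{{\rm rest}\ i+1}f_0\,dt\ge c\bar A_i-2D-\delta\tau .\label{low}
\end{equation}

During a rest the energy decreases at the rate $\eta\int\phi_t^2$, and
the energy per unit volume is bounded in terms of $M$. So the integral of
$\phi_t^2$ over the rest, per unit volume, is bounded independently of
$\tau$. By Chebyshev's inequality, the pairs $(x,t)$ that violate either
of the first two hypotheses of Lemma 3 have measure at most $C$ per unit
volume, where $C$ depends on $\delta$. At any other pair, either $x$ is
frozen, or $|u|<\Delta$ on less than a fraction $\delta$ of $B(x,1)$. A
point is frozen for a total time of at most $A_i(x)$, so
\begin{equation}
\int_{{\rm rest}\ i}f_s\,dt\le\bar A_i+\delta\tau+C .\label{up}
\end{equation}

Subtract $c$ times (\ref{up}) from (\ref{low}) and sum over cycles. The
integral of $f_0-cf_s$ is at least $-(2\delta\tau+2D+C+t_b)$ per cycle.
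For large $\tau$ this exceeds $-3\delta\tau$, which gives (\ref{thm1})
after renaming $\delta$. The last claim follows from $f_0+f_s\le1$.
$\square$

\medskip
For example (a), the averaged ratio of supercooled to stable volume is at
least $0.45$, up to the tolerance $\delta$. At the same parameters, the
sinusoidal run of ref.~\cite{rss} gave $0.05$ to $0.2$ for the height of
the distribution at $\phi=0$ relative to its peak. The comparison is only
indicative, since the bins differ.

If $\tau$ is also large compared with the size of the torus, the drive
reverses the transition outright. Suppose that some point is frozen in
the first half of a rest. The growth rule then covers the whole torus,
and the next burst melts all of it. By Lemma 1(ii) and the cone estimate,
each later cycle multiplies $\sup_x\|\phi\|_x$ by at most
$Ce^{-k\tau}<1$. So $\phi\to0$, although the same state would tend to
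$\phi_s$ without the drive.

To keep both phases present, the stable phase must therefore be
replenished. In a real system nucleation does this. Work in infinite
space, and insert bubbles at the times $j\tau/N$, $j=0,\dots,N-1$, of
each rest. In each round, let the centers form an independent Poisson
process of density $\Lambda/(Nv_d\tau^d)$. For $N=1$ this is the
simultaneous nucleation of ref.~\cite{rss}, repeated in each cycle, and
large $N$ approximates a constant rate. Define
\begin{equation}
g(\xi)=\frac1N\sum_{j=0}^{N-1}\Big(\xi-\frac jN\Big)_+^d,\qquad
P(\xi)=\max\Big\{P_*,\,1-e^{-\Lambda(c-\xi)_+^d/N}\Big\}.
\end{equation}
Here $P_*$ is the probability that the balls of radius $c\tau/2$ about
the centers of one round cover $B(0,2\tau)$. It is positive and, by
scaling, independent of $\tau$.

\medskip\noindent{\bf Theorem 2.} \emph{Fix $N$ and
$\Lambda,\Delta,\delta>0$. There are a burst and a time $\tau_0$ such
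that the following holds almost surely, for any $\tau\ge\tau_0$ and any
initial state. In every sufficiently late cycle, at every time $\xi\tau$
after the start of the rest, $0\le\xi\le1$,}
\begin{equation}
f_s\ge1-e^{-\Lambda c^dg(\xi)}-\delta,\qquad
f_0\ge P(\xi)\,e^{-\Lambda g(\xi)}-\delta .\label{thm2}
\end{equation}
\emph{The second bound, with $\xi=1$, also holds throughout the burst.
So for small $\delta$, $f_0$ stays above a positive constant at all late
times.}

\emph{Proof.} Once the bound $M$ holds, each center is frozen when it is
inserted. A later round multiplies $E_x$ by at most $3$, and between
rounds $E_x$ decays by the factor $Ce^{-\kappa c\tau/N}$. For large
$\tau$, Lemma 2 can therefore be restarted after each round. The growth
rule remains valid, with $D$ now depending on $N$.

At time $\xi\tau$, we have $\|u\|_x\le\theta$ if, for some $j$, a center
of round $j$ lies within $c(\xi-j/N)\tau-D$ of $x$. As $\tau\to\infty$,
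the probability of this tends to $1-e^{-\Lambda c^dg(\xi)}$, uniformly in
$\xi$. This is the Kolmogorov--Avrami count \cite{kjma}.

By the two rules, $x$ is melted at time $\xi\tau$ if two events occur.
The first is that $B(x,\xi\tau+D)$ is covered by the balls of radius
$c\tau-D$ about the round 0 centers of the previous rest. The second is
that, for every $j\le N\xi$, no center of round $j$ of the present rest
lies within $(\xi-j/N)\tau+R+3$ of $x$. These events are independent. A
single center within $(c-\xi)\tau-2D$ of $x$ is enough for the first, and
so is the event that defines $P_*$. Its probability is thus at least
$P(\xi)-o(1)$. The probability of the second tends to
$e^{-\Lambda g(\xi)}$.

To cover the following burst, take $\xi=1$ and enlarge the balls in both
events by $t_b+2$. Then $\|\phi\|_y\le\theta e^{-k\tau}$ on $B(x,t_b+2)$
when the burst begins. The cone estimate with $p=0$ keeps $x$ melted
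during it.

The sets of points $x$ defined by these conditions depend only on the
Poisson processes. By the ergodic theorem, their densities almost surely
equal the probabilities just computed, for all cycles and all rational
$\xi$. The sets are monotone in $\xi$ and the bounds are continuous, so
the result extends to all $\xi$. Passing to $f_s$ and $f_0$ costs a
further $\delta$, and we rename the tolerance. $\square$

\medskip
For instance, take example (a) with $d=2$, $N=1$, $\Lambda=30$ and small
$\delta$. At $\xi=0.2$ in every late cycle, more than $21\%$ of space is
in the stable phase and more than $25\%$ is supercooled.

Nucleation can be dispensed with if the bursts reach different places at
different times. Let $d=2$ or $3$, and take a torus tiled by cubes of
side $\ell=2J(c\tau-D)$, with a multiple of $J$ cubes along each axis.
Call the union of their faces the \emph{grid}. Label each cube by the sum
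of its integer coordinates modulo $J$. Apply the $i$th burst only in the
cubes with label $i$ modulo $J$, at distances greater than $D$ from the
grid, and keep $T=T_r$ elsewhere. This drive is periodic in space and
time.

\medskip\noindent{\bf Theorem 3.} \emph{Fix $\Delta,\delta>0$. There is
a burst such that the following holds for suitable $D$ and $J$, for all
large $\tau$, and on every such torus. Suppose that the bound $M$ holds
and that one point of the grid is frozen at the start of a rest. (This is
so for the supercooled state with one bubble centered on the grid.) Then,
with no further nucleation, at all sufficiently late times,}
\begin{equation}
f_0\ge\frac{c}{d+1}-\delta,\qquad f_s\ge\frac{d}{d+1}-\delta .
\label{thm3}
\end{equation}

\emph{Proof.} Let $x$ be frozen at the start of a rest. Let $z$ lie
within $c\tau-D$ of $x$, and at distance at least $D$ from the region
driven by the next burst. We claim that, for large $D$, the point $z$ is
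frozen at the start of the next rest, and that $\|u\|_z\le\theta$ during
the burst and that rest.

Indeed, (\ref{grow}) makes $u$ as small as we wish, on as large a ball
about $z$ as we wish, when the burst begins. The cone estimate with
$p=\phi_s$ preserves this through the burst. Eq.~(\ref{crit}), used with
a larger radius and a smaller $\theta_2$, then makes $E_z$ as small as we
wish. Lemma 2 keeps it small.

The grid is connected and is never driven. By the claim, after finitely
many steps all of it is frozen at the start of every rest. Now consider a
cube that has completed $i$ rests since its own last burst, where
$1\le i\le J-1$. By induction on the claim, $\|u\|_z\le\theta$ at its
points within $i(c\tau-D)$ of the grid. By the growth rule and the choice
of $\ell$, we have $\|u\|_z\le\theta_3$ in the whole cube at the end of
the $J$th rest, when it is driven again.

The melting rule therefore applies after each later burst. In a cube that
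has completed $i$ rests, the points farther than $(i+1)(\tau+t_b)+2D$
from the grid are melted. At any time, each value $i=1,\dots,J-1$ is
taken by a fraction $1/J$ of the cubes. As $\tau\to\infty$, the melted
fraction and the fraction with $\|u\|_z\le\theta$ are thus at least
\[
\frac1J\sum_{i=1}^{J-1}\Big(1-\frac{i+1}{cJ}\Big)_+^d-o(1)
\quad\text{and}\quad
\frac1J\sum_{i=1}^{J-1}\Big[1-\Big(1-\frac iJ\Big)^d\Big]-o(1).
\]
For large $J$, these sums tend to $c/(d+1)$ and $d/(d+1)$. $\square$

\medskip
In example (a), with small $\delta$, this gives $f_0>0.14$ and $f_s>0.66$
for $d=2$. For $d=3$ it gives $f_0>0.11$ and $f_s>0.74$.

We finally ask how weak the drive can be, and whether its shape matters.
Eq.~(\ref{amp}) asks for an amplitude of order $\eta$. The following
shows that this order cannot be improved, and that a weak sinusoid cannot
replace the bursts.

\medskip\noindent{\bf Proposition.} \emph{Fix $\epsilon$ and $T_0$, and
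let $0\le\eta\le1$. (i) There is $k_0>0$ such that, if $T_a\le k_0\eta$,
the uniform solution starting at rest from $\phi_s(T_0)$ never leaves the
stable well, for any waveform. (ii) For each $\omega$ there is $T_a^*>0$,
independent of $\eta$, such that the drive $T_0+T_a\sin\omega t$ with
$T_a<T_a^*$ has a uniform periodic solution confined to the stable well.}

\emph{Proof.} For (i), measure $u$ from $\phi_s(T_0)$, and use
Eq.~(\ref{G}) for a uniform field, without the weight. For small $G$ it
gives $\dot G\le-k\eta G+CT_a\sqrt G$, with constants independent of
$\eta$. A small sublevel set of $G$ is therefore invariant if $T_a/\eta$
is small.

For (ii), first set $T_a=0$. The period of undamped oscillations in the
well diverges as their energy approaches the barrier. Choose a closed
orbit with period longer than $2\pi/\omega$. For each $\eta\in[0,1]$, the
time $2\pi/\omega$ map sends the disc bounded by this orbit into itself.
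It has no fixed point on the boundary: for $\eta=0$ by the choice of
period, and for $\eta>0$ because the energy decreases. Its fixed point
index on the disc is therefore $1$. By compactness in $\eta$, the index
is unchanged for all small $T_a$. The resulting periodic orbit stays in
the well by continuity. $\square$

\section{Discussion and Conclusions}

We have shown that a periodic temperature that stays below $T_c$ can
prevent a first order transition from ever completing. The conclusion
holds for all initial states, uniformly in the volume, and in three
dimensions as well as two. With continuing nucleation, or with bursts
staggered in space, both phases keep finite volume fractions, for which
we have explicit bounds. The amplitude needed is of the order of $\eta$,
and no smaller order suffices for any waveform. The proofs need no
knowledge of what the bursts do to bubble walls.

The limits of these results should be stated. We have not proved that the
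particular state seen in ref.~\cite{rss}, with a sinusoid at
$\omega=0.78$, lasts forever. That state is finely mixed and rapidly
fluctuating, whereas ours has large domains that grow and melt. For a
uniform drive without nucleation, Theorem 1 rules out completion but does
not guarantee that the stable phase survives. We need $\eta>0$ and the
supercooling condition (\ref{cond}). Thermal fluctuations enter only
through inserted bubbles, which are larger than critical. The constants
$R$, $\Delta_0$ and $\tau_0$ are finite and positive but have not been
evaluated, and the speed $c$ is a lower bound that is not sharp.

For applications, the useful point is that the waveform can be read off
from the free energy through Eq.~(\ref{Tp}). The same inversion can be
tried when the driven parameter is a pressure or an external field. It
would be interesting to extend the bounds to a Langevin equation, and to
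decide whether a uniform sinusoid alone can sustain both phases for all
time.

\end{document}
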